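# Collapsing Alexandrov three-spaces with boundary: a short proof by covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Mitsuishi–Yamaguchi classification of collapsing three-dimensional Alexandrov spaces with boundary. The four-point inequality in a local cover shows that the fundamental group of each small piece comes from its frontier. Three-manifold topology then identifies the piece. The proof uses no rescaling argument, no soul theorem, no Margulis lemma and no previous classification of collapsed three-spaces. It also gives an explicit constant in the associated gap theorem.

## 1. Results

Let $M_i$ be compact three-dimensional Alexandrov spaces with curvature $\ge-1$, bounded diameter and nonempty boundary. Suppose they converge to $X$, with $\dim X\le2$. We first describe the models.

**Spaces.** *The cone* is $(D^2\times[-1,1])/\pm1$, the closed cone over $P^2$. Put
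$$B_{\rm pt}=(D^2\times S^1)/\big((v,z)\sim(-v,\bar z)\big).$$
This is two cones glued along a boundary disc. The five *elementary* spaces are the ball, the cone, the solid torus, the solid Klein bottle and $B_{\rm pt}$.

A space is *standard* if it is elementary, or $S\times I$, or $(S\times[-1,1])/(\tau,-1)$. Here $S$ is a closed surface with $\chi(S)\ge0$, and $\tau$ is a PL involution with finitely many fixed points. Standard spaces admit nonnegative curvature: each is $D^3$, $D^2\times S^1$, $S\times I$, or a quotient of one of these by an isometric involution.

**Maps.** A *generalized $I$-bundle* over a surface is an $I$-bundle outside finitely many interior points. At those points it is modelled on $(D^2\times[-1,1])/\pm1\to D^2/\pm1$.

On $S^1\subset\mathbb C$ let $\sigma_{\sf a}(z)=z$, $\sigma_{\sf d}(z)=\bar z$ and $\sigma_{\sf m}(z)=-z$. For $\alpha,\beta\in\{{\sf a,d,m}\}$ define
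$$\Phi_\alpha=S^1\times[0,1]\big/\,(z,0)\sim(\sigma_\alpha z,0),$$
$$N_{\alpha\beta}=S^1\times[0,1]^2\big/\,(z,0,v)\sim(\sigma_\alpha z,0,v),\ \ (z,u,0)\sim(\sigma_\beta z,u,0),$$
with their projections to $[0,1]$ and $[0,1]^2$. The surfaces $\Phi_{\sf a},\Phi_{\sf d},\Phi_{\sf m}$ are an annulus, a disc and a Möbius band. The space $N_{\sf dm}$ is the cone. Both $N_{\alpha\sf a}$ and, after straightening the corner, $N_{\alpha\alpha}$ are $\Phi_\alpha\times I$.

A *generalized Seifert fibration* has the following local models:

- at interior points, a Seifert fibred solid torus or $B_{\rm pt}\to D^2/\pm1$;
- at boundary points, some $N_{\alpha\beta}$ near the origin.

The boundary of the total space then lies over boundary circles and arcs. Over a collar of such an arc the fibration is $(\Phi_\alpha\cup\Phi_\beta)\times[0,1)$, since the product structures at the two ends extend across the circle bundle between them. Thus these definitions agree with those of [MY2].

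**Theorem 1** (Mitsuishi–Yamaguchi [MY2]). *For large $i$ there are $o(1)$-approximations $f_i:M_i\to X$ for which the following hold.*

(a) *If $\dim X=2$ and $\operatorname{inrad}M_i\to0$, then $f_i$ is a generalized $I$-bundle. Its singular fibres lie over essential singular points, that is, points of total angle $\le\pi$. The inradius condition is automatic if $\partial X=\emptyset$.*

(b) *If $\dim X=2$ and the inradii are bounded away from zero, then $f_i$ is a generalized Seifert fibration. Each component of $\partial M_i$ is $S^2$, $P^2$, $T^2$ or $K^2$, and maps onto an extremal subset contained in $\partial X$.*

(c) *If $X$ is a circle, then $f_i$ is a bundle whose fibre is a disc, an annulus or a Möbius band. If $X$ is a segment, then $f_i$ is a trivial surface bundle over its interior.*

(d) *If $\dim X\le1$, then $M_i$ is homeomorphic to a standard space, hence to a nonnegatively curved Alexandrov space with boundary.*

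**Theorem 2.** *A compact Alexandrov three-space with nonempty boundary, curvature $\ge-1$ and diameter $\le1/30$ is homeomorphic to a standard space.*

**Previous work.** Shioya and Yamaguchi [SY] treated closed orientable Riemannian three-manifolds, and [MY1] treated closed Alexandrov three-spaces. The fibration theorems of Yamaguchi [Y], Fujioka [F] and Jiang–Yao [JY] concern only the almost regular part of a limit.

The only proof of Theorem 1 known to me is that of [MY2]. It uses [MY1], equivariant fibration and flow theorems, a rescaling theorem, the classification of nonnegatively curved three-spaces with boundary, the Margulis lemma and a gluing theorem.

**What is new.** The proof below uses none of those results. One comparison argument, Lemma 5, controls the singular pieces for limits of dimension one and two. In exchange we use general theorems of three-manifold topology, including the Poincaré theorem; see the final remark. The constant in Theorem 2 is also new. It gives $\epsilon=1/900$ in the gap corollary of [MY2], whose constant was obtained by compactness.

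Doubling, and cutting $X$ into balls and boundary strips, come from [SY, MY1, MY2]. Short generators and growth estimates go back to Gromov and Milnor. Section 6 adapts the chart gluing of [BGP, §9] and [F]. A different approach to collapse through fundamental groups appears in [B+].

## 2. Tools and conventions

We pass to subsequences freely, and $i$ is always large in terms of earlier choices. Fix approximations $\theta_i:M_i\to X$. A point $a\in X$ and chosen points of $M_i$ converging to it get the same name. We write $d_a$ for distance from $a$, and $\tilde\angle$ for comparison angles. The letter $\kappa$ denotes quantities depending only on a parameter $\delta$ and tending to zero with it.

Besides elementary comparison geometry and the splitting theorem, we use the following.

**(A1)** [P1, K] Small balls are cones over the space of directions, with distance from the centre as radial coordinate. Under noncollapsed convergence, approximations can be replaced by nearby homeomorphisms. The double $DM$ has the same lower curvature bound as $M$. In particular, a compact Alexandrov three-space is a manifold with boundary outside finitely many interior *singular points*, whose links are $P^2$.

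**(A2)** [HS, Theorem A] The orientation cover of a closed Alexandrov three-space, branched at the singular points, is a topological manifold with the same lower curvature bound. For an orientable manifold, "orientation cover" will mean the manifold itself.

**(A3)** [BGP, §3; XY, §3.1] Suppose a three-dimensional length space locally has curvature $\ge-1$, and closed balls of radius $<r$ about $p$ are compact. Then comparison holds in $B(p,r/300)$. Hence the size of a $\sigma$-separated set there is bounded in terms of $r$ and $\sigma$.

**(A4)** [P2; K, §§4–6] Let $u=\sum\lambda_j\circ d_{a_j}$, with $\lambda_j$ smooth and nondecreasing. Away from the $a_j$, the function $u$ is a topological submersion wherever it has a positive directional derivative. In dimension three such a region has no singular points, and the levels are surfaces with boundary in $\partial M$. A proper topological submersion with manifold fibres is a bundle [Si].

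**(A5)** [BGP, Theorem 9.4] An $(n,\delta)$-strainer at $y$ consists of $n$ pairs $(a_k,b_k)$ with $\tilde\angle a_kyb_k>\pi-\delta$, all comparison angles between different pairs exceeding $\pi/2-\delta$. In dimension $n$, the map $(d_{a_1},\dots,d_{a_n})$ is a $(1+\kappa)$-bi-Lipschitz chart near $y$.

**(A6)** [PP; Pe, §4.1] The boundary is extremal, and limits of extremal sets are extremal, also under collapse. A proper extremal subset of a compact surface is a finite union of points, boundary circles, and boundary arcs ending at *corners* (boundary points of angle $\le\pi/2$). Such circles and arcs are themselves extremal.

From topology we use Moise's triangulation theorem, the loop theorem [H], and the following.

**(T1)** The Poincaré theorem [MT]. Thus a compact simply connected three-manifold with one or two boundary components is $D^3$ or $S^2\times I$.

**(T2)** Stallings' theorem [H, Theorem 10.2], combined with (T1). Let a compact three-manifold $N$ have boundary $S\sqcup S'$, both aspherical. If $\pi_1S\to\pi_1N$ is an isomorphism, then $N\cong S\times I$.

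**(T3)** [KT; see also Liv] For a closed surface $S$, every PL involution of $S\times[-1,1]$ is conjugate to one of the form $(\tau,\pm1)$.

**(T4)** The Klein bottle has two isotopy classes of essential two-sided simple curves, one separating and one not [Lic]. In the fundamental group of a compact surface with $\chi<0$, two noncommuting elements freely generate a free group.

## 3. Two topological lemmas

A *three-space* is a compact connected space with the local topology described in (A1). We write $\pi(N)$ for the fundamental group of $N$ minus its singular points.

**Lemma 3.** *Let $N$ be a three-space with connected nonempty boundary such that $\pi_1(\partial N)\to\pi(N)$ is onto. Then either $N$ is elementary, or $\pi(N)$ has a nonabelian free subgroup of index $\le2$.*

*A homeomorphism between the boundaries of elementary spaces of the same type extends to the spaces, provided that for solid tori it matches the meridians.*

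*Proof.* We show by induction on $-\chi(\partial N)$ that $N$ consists of balls and cones joined by one-handles.

Suppose the surjection is not injective. Cut along a compressing disc given by the loop theorem. If its boundary separates $\partial N$, then the disc separates $N$. Otherwise intersection with it would give a nonzero map $\pi(N)\to\mathbb Z_2$ vanishing on $\pi_1(\partial N)$. So each resulting piece $N_j$ has connected boundary, of larger Euler characteristic.

The group $\pi(N)$ is $\pi(N_1)*\pi(N_2)$ or $\pi(N_1)*\mathbb Z$. Retracting onto a factor shows that each piece again satisfies the hypothesis, so induction applies.

Suppose instead that the surjection is an isomorphism. The same then holds for the orientation cover $\hat N$. The kernel of $H_1(\partial\hat N;\mathbb Q)\to H_1(\hat N;\mathbb Q)$ has dimension equal to the genus, so $\partial\hat N$ is a sphere. By (T1), $\hat N$ is a ball. If $\hat N\ne N$, the covering involution has a fixed point by Brouwer's theorem. Remove an invariant ball about it and apply (T3): $N$ is the cone. This completes the induction.

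With $k$ cones and $b$ independent cycles of handles, $\pi(N)=\mathbb Z_2^{*k}*F_b$. If $k+2b\le2$, we obtain the five elementary spaces. Otherwise map all the free factors onto $\mathbb Z_2$. The kernel is nonabelian free.

For balls and cones, boundary homeomorphisms extend radially. In the other three cases a disc cuts the space into a ball or two cones. By (T4), or by the meridian assumption, we may match the boundaries of these discs after an isotopy in a collar. Extend over the disc, and then radially. ∎

Note that an elementary space has $\chi(\partial N)\ge0$, and its group is infinite exactly when $\chi(\partial N)=0$.

Put $n(N)=\sum_S[\pi(N):\operatorname{im}\pi_1S]$, summed over the boundary components. Lemma 3 treats $n(N)=1$.

**Lemma 4.** *If $n(N)=2$, then $N$ is $S\times I$ or $(S\times[-1,1])/(\tau,-1)$, where $S$ is a closed surface and $\tau$ has finitely many fixed points.*

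*Proof.* First let $\partial N=S\sqcup S'$, with both groups mapping onto $\pi(N)$. A compressing disc for $S$ misses $S'$, so it separates $N$ by the intersection argument above. The side missing $S'$ has trivial group. It is therefore a simply connected manifold and has spherical boundary, so the disc was inessential. Hence $\pi_1S\cong\pi(N)\cong\pi_1S'$.

If $S$ is $S^2$ or $P^2$, the orientation cover is $S^2\times I$ by (T1), and (T3) gives $N\cong S\times I$. Otherwise $\pi(N)$ is torsion-free. A singular point would give an orientation-reversing element of order two, so $N$ is a manifold and (T2) applies.

If $\partial N$ is connected and its group has index two, pass to the corresponding double cover, possibly branched at singular points. It falls under the first case. Apply (T3) to the covering involution, which exchanges the two ends. ∎

## 4. The covering lemma

For a connected set $W\subset M$, let $W^+$ be a component of its preimage in $DM$. Thus $W^+=W$ if $W$ misses $\partial M$; we use this convention also for closed $M$.

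For open $W$, let $\widetilde W$ be the universal cover of the orientation cover of $W^+$, with the lifted length metric. By (A1) and (A2), it locally has curvature $\ge-1$. The group $G$ of all its covering transformations over $W$, including lifts of the two involutions, acts properly by isometries with quotient $W$. It contains $\pi(W^+)$ with index $\le2$. Paths in $W$ lift with the same length.

Fix $p\in W$ and a lift $\tilde p$. The *displacement* of $g\in G$ is $|\tilde p,g\tilde p|$.

**Lemma 5.** *Let $(M_i,p_i)\to(X,x)$ with $\dim X\in\{1,2\}$; here $\partial M_i$ may be empty. Fix a small $r>0$ and put $s=r/1000$. Let $W_i\supset B(p_i,r)$ be connected and open. Suppose that nonempty compact sets $K_i\subset B(p_i,\varepsilon_i)$, with $\varepsilon_i\to0$, have connected preimages in $\widetilde W_i$. Then, for large $i$:*

1. *$G_i$ is generated by elements of displacement $\le2\varepsilon_i$.*
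2. *Two elements of displacement $o(1)$ cannot freely generate a free group.*
3. *For fixed $\sigma\in(0,s)$ and $|p_iz_i|\le s$, the preimage of $B(z_i,\sigma)$ has finitely many components.*
4. *If $W_i\setminus K_i$ is connected, its preimage has at most two components. If also $\dim X=2$, that preimage is connected.*

*Proof.* Drop the index. By (A3), comparison and packing bounds hold in $B(\tilde p,3s)$. Let $\Gamma(t)$ be the set of elements of displacement $\le t$.

(1) The balls $B(g\tilde p,\varepsilon)$ cover the connected preimage of $K$, and each meets it. So any two are joined by a chain of overlapping ones, which proves (1). We record a consequence:

> $(*)$ If $G$ acts transitively on a set with at least $n$ elements, then each element has at least $n$ images under $\Gamma(2n\varepsilon)$.

Indeed, the set of its images under words of length $\le k$ grows strictly with $k$ until it is the whole set.

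(2) Packing gives $|\Gamma(2s)|\le C|\Gamma(s)|$, with $C$ independent of $i$. Suppose $a,b$ are free generators of displacement $\le\varepsilon'$. Right multiplication by $a^{\pm1},b^{\pm1}$ makes $G$ a four-regular forest. There, adding all neighbours at least doubles a finite set. Hence $|\Gamma(t+\varepsilon')|\ge2|\Gamma(t)|$, which contradicts the packing bound as $\varepsilon'\to0$.

(3) Choose a lift $\tilde z$ within $s$ of $\tilde p$. If there are at least $n$ components and $2n\varepsilon\le s$, then $(*)$ gives $n$ translates of $\tilde z$ in $B(\tilde p,3s)$ lying in different components. They are $\sigma$-separated, so $n$ is bounded.

(4) Lift a geodesic $pz$ of length $s$ to $\tilde p\tilde z$. Consider points at distance $s+o(1)$ from $\tilde p$ whose projections are at distance $s+o(1)$ from $p$. If two such points lie in different components, every path between them passes over $K$. Their distance is then $2s+o(1)$, so their comparison angle at $\tilde p$ tends to $\pi$.

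If there were three components, $(*)$ would give three translates of $\tilde z$ whose three comparison angles tend to $\pi$. The sum of these angles cannot exceed $2\pi$.

Now let $\dim X=2$, and suppose there are two components. Some $g\in\Gamma(2\varepsilon)$ exchanges them. Lift from $\tilde p$ a second geodesic $pz'$, of length $s+o(1)$, with $|zz'|$ bounded away from zero. Among $\tilde z$, $g\tilde z$ and $\tilde z'$, two pairs lie in different components. The comparison angle of the third pair is bounded away from zero. Again the sum exceeds $2\pi$. ∎

## 5. Limits of dimension at most one

**Lemma 6.** *Let $M$ be a compact Alexandrov three-space with nonempty boundary and diameter $d$, and take $W=M$. If $M$ is not standard, then $G$ contains $\mathbb Z*\mathbb Z$ or $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, with free generators of displacement $\le10d$.*

*Proof.* Call the components of the preimage of $\partial M$ *walls*. Each wall separates the simply connected manifold $\widetilde M$. Some reflection in $G$ fixes it and exchanges its sides.

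The walls cut $\widetilde M$ into chambers; let $H$ be one containing $\tilde p$. Since $DM$ retracts onto $M$, the stabilizer of $H$ is $\pi(M)$, and $H$ has $n(M)$ walls. As in Lemma 5(1), $\pi(M)$ is generated by elements of displacement $\le2d$.

Suppose $n(M)\ge3$. Every $\pi(M)$-orbit of walls of $H$ has a member within $d$ of $\tilde p$. Applying the generators twice, as in $(*)$, gives three walls of $H$ within $5d$. The half-spaces beyond them are disjoint. By ping-pong, their reflections generate $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$.

Suppose $n(M)\le2$. By Lemmas 3 and 4, a subgroup of index $\le2$ in $\pi(M)$ is the group of a compact surface with $\chi<0$. It is generated by words of length $\le3$, hence by elements of displacement $\le6d$. Two of these do not commute, and (T4) applies. ∎

**Proof of Theorem 2.** If $M$ is not standard, Lemma 6 gives at least $2^k$ elements of displacement $\le10dk$, for every $k$. Bishop's volume bound in $\widetilde M$ allows at most $C_Me^{2t}$ elements of displacement $\le t$. Thus $20d\ge\log2$, so $d>1/30$. ∎

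This settles the case where $X$ is a point.

**Proposition 7.** *Let compact Alexandrov three-spaces $Z_i$ of curvature $\ge-1$ converge to a circle or a segment $Y$. There are $o(1)$-approximations $Z_i\to Y$ that are bundles over the interior of $Y$, with connected fibre $F$ and $\chi(F)\ge0$. If $Z_i$ is closed, then $\pi(Z_i)$ is solvable.*

*Proof.* If $Y=[0,L]$, let $u$ be the distance from a point converging to $0$. By (A4), it is a bundle over $[\varepsilon_i,L-\varepsilon_i]$ for some $\varepsilon_i\to0$. Truncate $u$ to this interval and rescale the interval to $[0,L]$.

If $Y=\mathbb R/L\mathbb Z$, put $a_j=jL/8$. Choose a smooth nondecreasing $\lambda$ such that $\lambda'$ is supported in $(L/8,3L/8)$ and its translates by multiples of $L/8$ sum to $1$. For $y\in Z_i$ and $t=\theta_i(y)$, set
$$u(y)=t+\sum_{j:\ t\in(a_j,\,a_j+L/2)}\big[\lambda(d_{a_j}(y))-\lambda(|a_jt|)\big].$$
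The right side is unchanged when $t$ moves slightly. So locally $u$ is a constant plus a function as in (A4). It has positive derivative towards a point over $t+L/16$. Hence $u$ is a bundle, and it is $o(1)$-close to $\theta_i$.

In both cases, two points of a middle fibre $F$ are joined by a short geodesic inside a product neighbourhood $W$ of fixed width. So $F$ is connected. Apply Lemma 5 to $W$, with $K=F$. The group $\pi_1(F^+)$ has index $\le2$ in $G$, so it is generated by elements of displacement $o(1)$. Lemma 5(2) and (T4) give $\chi(F^+)\ge0$, hence $\chi(F)\ge0$.

Now let $Z_i$ be closed. The group $\pi_1F$ is solvable, which settles the circle case. For a segment, apply Lemma 5(4) to $\{u<2L/3\}$ and $\{u>L/3\}$, with cores $\{u\le\varepsilon_i\}$ and $\{u\ge L-\varepsilon_i\}$. The image of $\pi_1F$ has index $\le2$ in the group of each set. By van Kampen's theorem it is normal in $\pi(Z_i)$, and the quotient is generated by two elements of order $\le2$. Thus $\pi(Z_i)$ is solvable. ∎

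**Proof of Theorem 1(c) and (d).** Proposition 7 for $M_i$ gives (c), since in the circle case $\partial F\ne\emptyset$. If $\dim X=1$, the doubles $DM_i$ also subconverge to a one-dimensional space. So $\pi(DM_i)$ is solvable, and Lemma 6 shows that $M_i$ is standard. ∎

The refinement for segments in [MY2, Theorem 9.1] follows too. If $\partial M_i$ converges to the two endpoints, it is disconnected, so $M_i\cong S\times I$. If it converges to one endpoint, it is connected. Otherwise, doubling along one component would give spaces collapsing to a segment with all their boundary near its midpoint, contrary to Proposition 7. Finally, each standard space is convex in the corresponding quotient of $\mathbb R^3$, $\mathbb R^2\times S^1$ or $S\times\mathbb R$.

## 6. The bundle over the regular part

From now on $\dim X=2$. Fix a small $\delta>0$. Call $y\in X$ *regular* if it is interior and has total angle $>2\pi-2\delta$. Call $a$ *straight at $y$* if $\tilde\angle ayb>\pi-\delta$ for some $b$.

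**Proposition 8.** *Let $R\subset X$ be a compact connected set of regular points. Let $J_j\subset R$ be finitely many disjoint compact sets, with $x_j$ straight at every point of $J_j$. Then there is a bundle $f$ over a neighbourhood of $R$ such that:*

- *its total space is open in $M_i$ and contains the $\theta_i$-preimage of a fixed neighbourhood of $R$;*
- *$f$ is $o(1)$-close to $\theta_i$;*
- *the fibre is a circle missing $\partial M_i$, or an arc meeting $\partial M_i$ exactly in its endpoints;*
- *$d_{x_j}\circ f=d_{x_j}$ over a neighbourhood of $J_j$.*

*Proof.* **Charts.** Each $y\in R$ has a $(2,\kappa)$-strainer, and near $J_j$ we may take $a_1=x_j$. It gives a chart $\varphi=(d_{a_1},d_{a_2})$ of $X$. The same formula defines $\varphi_i$ on $M_i$.

For two such charts at $y$, we claim that there is a matrix $A$, $\kappa$-close to an orthogonal one, such that
$$\psi-A\varphi\ \text{ and }\ \psi_i-A\varphi_i\ \text{ are $\kappa$-Lipschitz on fixed neighbourhoods of }y.\tag{1}$$

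It suffices to compare each chart with a very short strainer $(c_k,e_k)$ at $y$. Let $a$ be a point of the long strainer, and put $\alpha_k=\tilde\angle ayc_k$. The circle $\Sigma_y$ has length $2\pi\pm\kappa$, so first variation gives
$$\tilde\angle aye_k=\pi-\alpha_k\pm\kappa,\qquad\cos^2\alpha_1+\cos^2\alpha_2=1\pm\kappa.$$
These relations persist at nearby points $w$ of $X$ or $M_i$. Angles are at least comparison angles, and the three angles between $a,c_k,e_k$ sum to at most $2\pi$. Thus $\angle awc_k=\alpha_k\pm\kappa$. It follows that, for every direction $\xi$ at $w$,
$$\cos\angle(a,\xi)=\sum_k\cos\alpha_k\,\cos\angle(c_k,\xi)\pm\kappa.$$
Indeed, any limit of these tangent cones as $\delta\to0$ splits off the plane spanned by the directions of $c_1,c_2$. The direction of $a$ lies in that plane, because its projection has length one. Integrating along geodesics gives (1).

**Gluing.** Cover $R$ by finitely many small chart domains forming three families, each consisting of disjoint sets. Open stars in the barycentric subdivision of a fine triangulation will do. All charts near $J_j$ are to have first coordinate $d_{x_j}$. Shrink the domains to compact cores whose interiors still cover $R$.

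We define $f$ near the cores, one family at a time. We keep $f$ $o(1)$-close to $\theta_i$, and maintain
$$\varphi\circ f-\varphi_i\ \text{ is locally $\kappa$-Lipschitz in every chart.}\tag{2}$$
In a new chart, let $\zeta$ be a fixed Lipschitz cutoff composed with $\varphi_i$, equal to $1$ near the core. Replace $f$ by
$$f'=\varphi^{-1}\big(\zeta\varphi_i+(1-\zeta)\,\varphi\circ f\big).$$
This is defined wherever $f$ is defined or $\zeta=1$. The difference $\varphi f'-\varphi_i=(1-\zeta)(\varphi f-\varphi_i)$ is locally $(\kappa+o(1))$-Lipschitz, and (1) transfers the estimate to the other charts. There are only three steps, so the errors stay small. The identities $d_{x_j}\circ f=d_{x_j}$ are preserved.

**Local triviality.** Let $w$ be in the domain of $f$. By splitting, any limit of the spaces $\Sigma_w$ as $\delta\to0$ is a round circle, hemisphere or sphere. A circle is impossible because $\pi_1\Sigma_w$ is finite. By (A1), $\Sigma_w$ is $\kappa$-close to a sphere for interior $w$. For boundary $w$ it is $\kappa$-close to a hemisphere, with boundary near the equator.

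Choose $c$ very near $w$, in the direction of a pole. Choose $c'$ in the opposite direction if $w$ is interior, and as the mirror image of $c$ in $DM_i$ otherwise. The pair $(c,c')$ completes our strainer to a $(3,\kappa)$-strainer in $DM_i$.

The function $t=(d_c-d_{c'})/2$ differs from $d_c$ by a $\kappa$-Lipschitz function near $w$. By (A5) and (2), the map $\Psi=(\varphi\circ f,t)$ is injective near $w$ in $M_i$. For interior $w$ it is a chart, by invariance of domain.

For boundary $w$ we have $t\le0$ on $M_i$. Equality holds exactly on $\partial M_i$, since otherwise a shortest path to $c'$ and its fold would branch. So $\Psi$ doubles to an injective map, and it is a half-space chart.

Thus $f$ is a submersion with one-dimensional fibres. It is proper over a connected neighbourhood of $R$, hence a bundle there. Two points of a fibre are joined by a short geodesic lying over a small disc. So the fibres are connected. ∎

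**Remark.** The map $f$ is also a $\kappa$-almost Lipschitz submersion over $R$, as mentioned in [MY2]. The functions $d_{a_k},d_{b_k}$ are semiconcave with $\kappa$-Lipschitz sum, so their derivatives vary by at most $\kappa$ along short geodesics. By (2), $|f(y)f(y')|/|yy'|$ is therefore within $\kappa$ of the sine of the angle from $yy'$ to the nearest pole. For distant $y'$ the same follows from an initial subsegment, since both ratios are $1+o(1)$. In particular, directions along the fibre are near poles, and $\Psi$ shows that each pole occurs.

## 7. Limits of dimension two

### 7.1. Cutting $X$

Fix a small mesh $\eta>0$. Each $x\in X$ has a radius $r_x<\eta$ such that $B(x,3r_x)$ is a cone as in (A1), and $x$ is straight at every other point of this ball. The second property follows from convergence to the tangent cone.

In the punctured ball, all interior points are regular and there are no corners. So the set $\mathcal P$ of nonregular interior points is finite. Take each $x\in\mathcal P$ as a *centre*, with radius $r=r_x$.

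Next cover $\partial X$ by open balls. At each step, let $r$ be half the supremum of $r_x$ over the uncovered points, and choose an uncovered centre $x$ with $r_x\ge r$. The radii do not increase, so no ball contains another centre. The process stops: otherwise the radii tend to zero, and a point that is never covered would have $r_x=0$. Shrink the radii slightly, so that no closed ball contains another centre.

Let $x_j,x_{j+1}$ be consecutive centres on a boundary circle. Their balls meet $\partial X$ in overlapping arcs. Choose a point $c_j$ in the overlap. Choose also a closed arc $A_j$, slightly longer than the overlap at both ends and strictly between the centres.

Near $A_j$, the cone coordinates at $x_j$ give a collar whose lines are levels of $d_{x_j}$. Extend these local collars to a collar $\partial X\times[0,h]$. Call $T_j=A_j\times[0,h]$ a *strip*, and $\{c_j\}\times[0,h]$ a *cut*. The cuts divide the collar into discs $Q$, one for each boundary centre.

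Around each centre in $\mathcal P$ take a small closed metric disc $Q$. Let $R$ be the closure of the complement of all the discs $Q$. Take $h$ and the interior discs so small that, for each centre $x$ with radius $r$:

- its disc $Q$ lies in $B(x,r)$, and the strips meeting $Q$ lie in $B(x,2r)$;
- $\bar B(x,r)$ lies in the interior of the union of $R$, $Q$ and those strips;
- some $z\in\operatorname{int}R$ has $|xz|<r/1000$.

We also require each point of a cut to be much closer to $R$ than to the ends of its strip.

### 7.2. Cutting $M_i$

Apply Proposition 8, with $J_j$ a slight prolongation of the top $A_j\times\{h\}$. The complement of $f^{-1}(\operatorname{int}R)$ falls into compact parts, one near each component of $X\setminus\operatorname{int}R$. In the part near the collar, let $\hat T_j$ consist of the points near $T_j$ at which $d_{x_j}$ takes a value in $d_{x_j}(A_j)$.

The function $d_{x_j}$ is a proper submersion on $\hat T_j$. Away from the top this is (A4). Along the top it holds because $f$ is a bundle and $d_{x_j}\circ f=d_{x_j}$. Hence
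$$\hat T_j\cong\Phi_j\times A_j,$$
where $\Phi_j$ is the level surface over the cut. Its boundary consists of a fibre $\gamma$ of $f$ and of $\Phi_j\cap\partial M_i$. We may assume that the product respects these two parts: when $\gamma$ is an arc, straighten its endpoints by an isotopy in a collar of $\partial\Phi_j$.

The surface $\Phi_j$ is connected. Indeed, a shortest path from any of its points to $f^{-1}(R)$ stays in $\hat T_j$ until it reaches the top, and the top is connected.

Cutting along the surfaces $\Phi_j$ gives one piece $N$ for each disc $Q$. Its *frontier* $F$ in $M_i$ is connected, and $\partial N=F\cup(N\cap\partial M_i)$. For an interior piece, $F=f^{-1}(\partial Q)$. For a boundary piece,
$$F=\Phi\cup(\gamma\times I)\cup\Phi',$$
where $\Phi,\Phi'$ lie over its two cuts.

**Lemma 9.** *Let $N$ be a piece and $\gamma\subset F$ a fibre of $f$.*

1. *$N$ is elementary, and $\pi_1F\to\pi(N)$ is onto. If $N$ meets $\partial M_i$, so does $F$.*
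2. *$\chi(F^+)\ge0$. If equality holds, the circle $\gamma^+$ has infinite order in $\pi(N^+)$.*
3. *If $\gamma$ is an arc, then $N$ is the ball or the cone.*

*Proof.* Let $B=B(x,r)\subset M_i$ be the ball belonging to the piece, so that $N\subset B$.

**A retraction.** We construct a retraction $\rho:B\to N$ that sends $B\setminus N$ into $F$, sends $B\cap\partial M_i$ into $\partial M_i$, and maps the fibre over $z$ homeomorphically to a fibre in $F$.

For an interior piece, use the bundle over the annulus surrounding $Q$.

For a boundary piece, $f$ is trivial over $R\cap B(x,2r)$. Indeed, it pulls back to $X\setminus\mathcal P$ under a retraction onto $R$, and $B(x,2r)\subset X\setminus\mathcal P$ is contractible. By Tietze's theorem, $R\cap B(x,2r)$ retracts onto the arc formed by the tops of $Q$ and its two strips. Lift this retraction using the trivialization. Then collapse the outer parts of the two product strips onto $\Phi$ and $\Phi'$.

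In particular, $N$ is connected. Doubling $\rho$ gives a retraction $B^+\to N^+$. Since $F$ has no singular points, it induces a surjection $\pi(B^+)\to\pi(N^+)$.

**The group of the ball.** By (A4), $d_x$ is a trivial bundle over $[\varepsilon_i,2r]$ for some $\varepsilon_i\to0$. Its level $S$ is connected: the corresponding sphere in $X$ is connected, so points of $S$ are joined by chains of short geodesics inside the product region. The cover $\widetilde B$ retracts onto the preimage of $K=\{d_x\le\varepsilon_i\}$, which is therefore connected. So Lemma 5 applies to $W=B$.

Take $S$ to be a level in $B\setminus N$. By Lemma 5(4), its preimage in $B^+$ is connected and carries all of $\pi(B^+)$. Applying $\rho$, we see that $F$ meets $\partial M_i$ if $N$ does, that $\partial N^+=F^+$, and that
$$\pi_1(F^+)\to\pi(N^+)\ \text{ is onto.}\tag{3}$$

A small fixed ball about $z$ lies over a disc in $R$. By Lemma 5(3), the doubled fibre over $z$ generates a subgroup of finite index in $\pi(B^+)$. Applying $\rho$ gives
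$$[\pi(N^+):\langle\gamma^+\rangle]<\infty.\tag{4}$$

**Recognition.** By (3), (4) and Lemma 3, $N^+$ is elementary. Together with (4), this proves assertion 2.

A component of $\partial N$ missing $F$ would be a closed nonseparating surface in $N^+$ disjoint from $F^+$. Intersection with it would contradict (3). So $\partial N$ is connected.

Folding $N^+$ onto $N$ shows that $\pi_1F\to\pi(N)$ is onto and that $\pi(N)$ is virtually cyclic. It also shows that $\pi(N)$ is finite if $\gamma$ is an arc. Lemma 3 now gives assertions 1 and 3. ∎

### 7.3. Extending over the cuts

If $\Phi$ or $\Phi'$ is a disc, then $\gamma^+$ is null-homotopic in $N^+$. In that case $\chi(F^+)>0$, by Lemma 9(2).

For arc fibres, $\chi(F^+)=2(\chi(\Phi)+\chi(\Phi')-1)\ge0$. So one of the two surfaces is a disc, and the strict inequality makes both discs. Extend $f$ over each cut as an $I$-bundle.

For circle fibres, $\chi(F^+)$ is a positive multiple of $\chi(\Phi)+\chi(\Phi')$. If $\chi(\Phi')<0$, then $\Phi$ would be a disc and $\chi(F^+)=0$, which is impossible. So each of these surfaces is an annulus, a disc or a Möbius band. Extend $f$ over the cut by the model $\Phi_\alpha\to[0,1]$, with $\gamma$ over $1$. Call $\alpha$ the *type* of the cut.

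### 7.4. Extending over the pieces

In each case we identify $F$, fibre by fibre, with the frontier of a model over $Q$. We then extend this identification to a homeomorphism from $N$ to the model. The model's distinguished point is placed at the centre $x$.

**Arc fibres.** By Lemma 9, $N$ is the ball or the cone, and $\pi_1F$ maps onto its group. Thus $N$ is the cone exactly when $F$ is nonorientable.

- If $F$ is a disc or an annulus, the model is $Q\times I$.
- If $F$ is a Möbius band, the piece is interior, and the model is $(D^2\times[-1,1])/\pm1$.

The rest of $\partial N$ consists of one or two discs, as in the model. Extend over those discs, and then radially.

**Circle fibres, interior piece.** Here $\partial N=F$ is a torus or a Klein bottle, and $\gamma$ has infinite order. In the first case $N$ is a solid torus and $\gamma$ is not a meridian. So the boundary fibration extends to a Seifert fibration.

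In the second case $\gamma$ is nonseparating in $F$. By (T4) it would bound a disc in a solid Klein bottle. Hence $N\cong B_{\rm pt}$, and Lemma 3 extends the boundary identification.

**Circle fibres, boundary piece.** Let $\alpha,\beta$ be the types of the cuts. Identify $Q$ with $[0,1]^2$, with $x$ at the origin and $Q\cap\partial X$ on the axes.

Every homeomorphism of $S^1$ is isotopic to the identity or to conjugation, and conjugation commutes with each $\sigma_\alpha$. So $F$ is fibrewise homeomorphic to the part of $N_{\alpha\beta}$ over the two far sides of the square. Lemma 9 determines $N$:

| Types | $F$ | $N$ |
|---|---|---|
| $\sf d,d$ | $S^2$ | ball |
| $\sf d,m$ | $P^2$ | cone |
| $\sf m,m$ | $K^2$ | solid Klein bottle |
| $\sf d,a$ | disc | ball |
| $\sf m,a$ | Möbius band | solid Klein bottle |
| $\sf a,a$ | annulus | solid torus |

In the first three rows $\partial N=F$. In the third, $\gamma$ separates $F$ and has infinite order, which excludes $B_{\rm pt}$. Lemma 3 gives the extension in these three cases.

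In the fourth row $\pi(N)$ is trivial. In the last two, $\gamma$ has infinite order, so $\pi(N)$ is infinite cyclic and is generated by the core of $F$. In particular, the annulus is longitudinal.

In each of the last three rows, Lemma 3 therefore gives $(N,F)\cong(F\times I,F\times\{0\})$. The model has the same property, so the identification extends as a product.

Along each frontier the maps on both sides are locally products. The extended map $f_i:M_i\to X$ is therefore a generalized $I$-bundle for arc fibres, and a generalized Seifert fibration for circle fibres. Since each piece maps onto its disc, $f_i$ is $O(\eta)$-close to $\theta_i$.

### 7.5. End of the proof of Theorem 1

**Inradius.** With arc fibres, $\operatorname{inrad}M_i=O(\eta)$. With circle fibres, a ball of fixed size over $\operatorname{int}R$ misses $\partial M_i$. So, for small $\eta$, arcs occur in case (a) and circles in case (b).

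If $\partial X=\emptyset$, circle fibres would give $\partial M_i=\emptyset$, by Lemma 9(1). Thus arcs occur for every $\eta$, and the inradii tend to zero.

**Singular fibres.** Suppose $\operatorname{diam}\Sigma_x>\pi/2$ at a centre $x$. Then $\tilde\angle axb>\pi/2$ for some $a,b$. By (A4) applied to $d_a$, a fixed ball about $x$ in $M_i$ has no singular points. The rest of $B(x,r)$ has none either, by (A4) applied to $d_x$. So singular $I$-fibres occur only over points of total angle $\le\pi$, and the model $N_{\sf dm}$ occurs only at corners.

**Boundary components in (b).** By the models, a component of $\partial M_i$ has one of two forms. It is a circle bundle over a boundary circle, or it is $\Phi_\alpha\cup\Phi_\beta$ over a boundary arc, with $\alpha,\beta\in\{{\sf d,m}\}$. Hence it is $S^2$, $P^2$, $T^2$ or $K^2$.

An endpoint of such an arc is the centre $x$ of a piece with exactly one cut of type $\sf a$. By (A6), it remains to show that $x$ is a corner.

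Pass to a subsequence on which the types are constant and $\partial M_i$ converges to a set $E$. This set is extremal and misses $\operatorname{int}R$, so $E\setminus\partial X$ is finite. The strips are products. Hence $E$ contains $A_j$ when the cut has type $\sf a$, and misses its interior otherwise. So an arc of $E$ ends in $Q$, necessarily at a corner. The only possible corner in $Q$ is $x$.

Finally, let $\delta$ and $\eta$ tend to zero sufficiently slowly with $i$. The maps $f_i$ are then $o(1)$-approximations, and Theorem 1 is proved. ∎

**Remark on the Poincaré theorem.** Its proof in [MT] does not use the classification of collapsed three-manifolds, so there is no circularity. We use it only to exclude fake cells in the orientation cover of $DM_i$ and in double covers of that closed manifold. When $\dim X\in\{1,2\}$, a reader who grants the closed case [MY1], as [MY2] does, can replace it by the classical fact that graph manifolds contain no fake cells.
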